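\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tg}{\mathcal{T}_\ga}
\newcommand{\Ca}{\Cc^{-\nu}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LN}{\Lambda_N}
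\newcommand{\Le}{\Lambda_\eps}
\newcommand{\Kg}{K_\ga}
\newcommand{\hK}{\hat K_\ga}
\newcommand{\lag}{\lambda_\ga}
\newcommand{\Dg}{\Delta_\ga}
\newcommand{\Xg}{X_\ga}
\newcommand{\Ug}{U_\ga}
\newcommand{\Zg}{Z_\ga}
\newcommand{\Mg}{M_\ga}
\newcommand{\vg}{v_\ga}
\newcommand{\Gam}{\Gamma_\ga}
\newcommand{\Ex}{\operatorname{Ext}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{^{:#1:}}

\begin{document}

\title[A short proof of Ising--Kac convergence to $\Phi^4_2$]
{A short proof that the two-dimensional dynamic Ising--Kac model converges to $\Phi^4_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourrat and Weber proved that the rescaled magnetisation of the near-critical Ising--Kac model on a two-dimensional torus, evolving under Glauber dynamics, converges in law to the dynamic $\Phi^4_2$ model. We give a short proof of their theorem, under a slightly weaker assumption on the initial data. A maximum principle bounds the non-linear system by its linearisation, so the dynamics never has to be stopped or modified. The discrete Wick powers are controlled by one martingale inequality in a Sobolev space, without iterated integrals. The remainder equation is treated in a Wiener algebra, where the semigroup and product estimates are elementary.
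\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

This article gives a short derivation of the stochastic partial differential equation
\begin{equation}\label{e:SPDE}
\partial_t X=\Delta X-\tfrac13 X\wk3+AX+\sqrt2\,\xi
\end{equation}
from a spin system. The equation is posed on the two-dimensional torus, $\xi$ is a space-time white noise and $A$ is a real number. The solution is a distribution, and $X\wk3$ is its renormalised cube. The spin system is the Ising--Kac model with interaction range $\ga^{-1}$ under Glauber dynamics. Its inverse temperature exceeds the mean field critical value by an amount of order $\ga^2\log\ga^{-1}$, and this shift produces the renormalisation.

The one-dimensional problem, which needs no renormalisation, was solved in \cite{BPRS,FR}. In two dimensions the shift of the temperature goes back to \cite{CMP}. The convergence was conjectured in \cite{GLP} and proved by Mourrat and Weber \cite{MW}, who discretised the solution theory of Da Prato and Debussche \cite{dPD}. Their scheme was carried over to other two-dimensional Kac models in \cite{SW,Ib}, and their theorem was used in \cite{HI} to identify the limit of the Gibbs measures. The three-dimensional case was settled in \cite{GMW1} by regularity structures and a general theory of iterated martingale integrals \cite{GMW2}. An analogue on the Sierpi\'nski gasket, with a function-valued limit, appears in \cite{CY}.

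As in \cite{dPD,MW}, we write the rescaled field as $\Xg=\Ug+\vg$, where $\Ug$ solves a linear equation. We show that $\Ug$ and its Wick powers converge, and deduce that $\vg$ converges. Three observations remove most of the work.

First, the noise is close to white only where the local magnetisation is small. In \cite[Sections 6 and 7]{MW} this is ensured by stopping the system, continuing it with different rates, and removing the stopping at the end. However, $\tanh$ is increasing, so $\vg$ obeys a maximum principle. This gives
\[
\sup|\Xg|\le 2\sup|\Ug|+C\sqrt{\log\ga^{-1}}
\]
for every trajectory, which is all the smallness we need.

Second, the Wick powers enter the equation for $\vg$ only under a time integral. It is therefore enough to control them at each fixed time, and the Hilbert space $H^{-1/4}$ will do. Along the backward heat flow, a Wick power is a martingale up to a small drift. We bound its jumps by their absolute values, and the $H^{-1/4}$ norm makes the resulting quadratic variation finite. This one estimate, Proposition~\ref{p:wick}, replaces the moment bounds for iterated integrals, their comparison with Hermite polynomials and their tightness in Skorokhod space \cite[Sections 4 and 5]{MW}.

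Third, we measure $\vg$ in a weighted Wiener algebra. The smoothing estimate for the discrete semigroup is then the Cauchy--Schwarz inequality, and the lattice product is bounded uniformly in $\ga$. The spatial decay of the kernels, the Schauder estimates in Besov spaces and the separate treatment of high frequencies in \cite[Sections 7 and 8]{MW} are not needed.

Several ingredients are borrowed. From \cite{MW} we take the martingale $s\mapsto P_{t-s}U(s)$, the use of It\^o's formula on its Hermite polynomials, and the idea of identifying the limit at times $s<t$. The bounds on the Fourier transform of the interaction are also theirs, and we reprove them in Lemma~\ref{l:symbol}. Maximum principles for the remainder are familiar in the continuum, see for instance \cite{GH}, and Hairer and Iberti \cite{HI} used the damping in the Glauber drift to obtain a priori $L^p$ bounds. For Gaussian fields, Wick polynomials have been estimated through the quadratic variation of a martingale in the scale parameter, for example in \cite{Hu}. The frequency splitting behind \eqref{e:nash} is that of Nash \cite{Na}.

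Apart from textbook probability, we quote only Theorem~\ref{t:limit}. It constructs the solution of \eqref{e:SPDE}, says nothing about the spin system, and is also quoted in \cite{MW}.

\subsection{Structure of the article}
Section~\ref{s:setting} introduces the model and states the theorem, and Section~\ref{s:limit} describes the limit. The main estimates are in Section~\ref{s:bounds}. We pass to the limit in the linear equation in Section~\ref{s:conv} and in the non-linear equation in Section~\ref{s:nonlin}. Section~\ref{s:kernels} contains deterministic kernel bounds, which rely on none of the other results and are used throughout. Two appendices prove a product estimate and a martingale inequality.

\subsection{Notation}
Let $\T^2=\R^2/2\Z^2$. For $\om\in\Z^2$ put $e_\om(x)=e^{i\pi\om\cdot x}$, $\jb\om=1+|\om|$ and $\hat f(\om)=\int_{\T^2}fe_{-\om}$, so that $f=\frac14\sum_\om\hat f(\om)e_\om$. Convolution on $\T^2$ is written $\star$. Let $(\delta_k)_{k\ge-1}$ be the usual Littlewood--Paley blocks. Their symbols $\chi_k$ are radial, take values in $[0,1]$ and sum to $1$. They vanish for $|\om|>\frac83 2^k$ and, if $k\ge0$, for $|\om|<\frac34 2^k$. The spaces $\Cc^\alpha$, $\Hh$ and $\Aa$ are the completions of the smooth functions for the norms
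\begin{gather*}
\|f\|_{\Cc^\alpha}=\sup_{k\ge-1}2^{k\alpha}\|\delta_kf\|_{L^\infty},\\
\|f\|_\Hh^2=\frac14\sum_\om\jb\om^{-1/2}|\hat f(\om)|^2,\qquad
\|f\|_\Aa=\frac14\sum_\om\jb\om^{1/4}|\hat f(\om)|.
\end{gather*}
For $0<\nu<\frac14$ we have continuous embeddings $\Cc^{3/2}\subset\Aa\subset\Ca\subset\Hh$. The first follows from $\|\delta_kf\|_\Aa\le C2^{5k/4}\|\delta_kf\|_{L^2}$, and the others are immediate. We write $\Dd(\R_+,S)$ for the Skorokhod space of c\`adl\`ag paths in $S$.

The parameter $\ga$ is always assumed small, and $T\ge1$ is an arbitrary time horizon. Constants $C$ may depend on $T$, on exponents and on the data of the problem, but never on $\ga$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting and main result}\label{s:setting}
%%%%%%%%%%%%%%%%%%%%%%%%

Fix a rotation invariant, twice continuously differentiable function $\KK\colon\R^2\to[0,1]$, supported in the ball of radius $3$, with $\int\KK(x)\,dx=1$ and $\int\KK(x)|x|^2dx=4$. Set
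\[
N=\lfloor\ga^{-2}\rfloor,\qquad \eps=\frac2{2N+1}=\ga^2\big(1+O(\ga^2)\big),
\]
and identify $\LN=\{-N,\dots,N\}^2$ with $\Z^2/(2N+1)\Z^2$. Let $\kappa_\ga$ be the probability on $\LN$ that vanishes at $0$ and is proportional to $\KK(\ga k)$ at $k\ne0$. A configuration $\sigma\in\{-1,1\}^{\LN}$ has local field $h_\ga(\sigma,k)=\sum_j\kappa_\ga(k-j)\sigma(j)$. The Glauber dynamics at inverse temperature $\beta$ is the Markov chain $(\sigma(t))_{t\ge0}$ in which the spin at $k$ flips at rate
\[
\tfrac12\big(1-\sigma(k)\tanh(\beta h_\ga(\sigma,k))\big).
\]
It starts from a deterministic configuration, which depends on $\ga$.

\subsection{Rescaled dynamics}
The lattice $\Le=\eps\LN$ is a subgroup of $\T^2$ with at most $C\ga^{-4}$ points. Let $\Tg$ be the span of $\{e_\om:\om\in\LN\}$. For a function $f$ defined at least on $\Le$, let $\Ex f$ be the unique element of $\Tg$ that agrees with $f$ on $\Le$. For $f,g\in\Tg$,
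\begin{equation}\label{e:pars}
\int_{\T^2}fg=\sum_z\eps^2f(z)g(z),\qquad f\star g=\sum_z\eps^2f(z)\,g(\cdot-z).
\end{equation}
Here and below, $z$ ranges over $\Le$. In particular $\|\Ex f\|_\Hh\le\|\Ex f\|_{L^2}\le2\max_{\Le}|f|$. We define $\Kg$ and $\Xg(t)$ in $\Tg$ by their lattice values
\[
\Kg(z)=\eps^{-2}\kappa_\ga(z/\eps),\qquad \Xg(t,z)=\ga^{-1}h_\ga\big(\sigma(t/\ga^2),z/\eps\big),
\]
and write $\Xg^0=\Xg(0)$. The operator $\Dg f=\ga^{-2}(\Kg\star f-f)$ on $\Tg$ has symbol $-\lag$, where $\lag(\om)=\ga^{-2}(1-\hK(\om))$. Given $A\in\R$, we take
\begin{equation}\label{e:beta}
\beta=1+\ga^2(\cc_\ga+A),\qquad \cc_\ga=\frac14\sum_{\om\in\LN\setminus\{0\}}\frac{|\hK(\om)|^2}{\lag(\om)}.
\end{equation}
By \eqref{e:abound} below, $0\le\cc_\ga\le C\log\ga^{-1}$, so that $0<\beta\le2$.

The spin $\sigma_\ga(t,z)=\sigma(t/\ga^2,z/\eps)$ flips at rate $\ga^{-2}c_\ga(t,z)$, where
\[
c_\ga=\tfrac12\big(1-\sigma_\ga\tanh(\beta\ga\Xg)\big)\in[0,1].
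\]
Let $m_z(t)$ be its number of flips in $(0,t]$ minus $\ga^{-2}\int_0^tc_\ga(r,z)\,dr$. The $m_z$ are martingales of finite variation without common jumps, and $d\langle m_z\rangle_r=\ga^{-2}c_\ga(r,z)\,dr$. A flip at $(r,z)$ changes $\Xg$ by $\zeta(r,z)\Kg(\cdot-z)$, where $\zeta(r,z)=-2\ga^{-1}\eps^2\sigma_\ga(r^-,z)$. With $q=4\eps^2\ga^{-4}c_\ga$, we have on the lattice
\begin{equation}\label{e:q}
|\zeta|\le C\ga^3,\qquad \ga^{-2}c_\ga\zeta^2=\eps^2q,\qquad 0\le q\le C,\qquad |q-2|\le C\ga(1+|\Xg|).
\end{equation}
We now sum over the flips. Since $-2\sigma_\ga c_\ga=\tanh(\beta\ga\Xg)-\sigma_\ga$ and $\Kg\star\Ex\sigma_\ga=\ga\Xg$,
\begin{equation}\label{e:evol}
d\Xg=\big(\Dg\Xg+\Kg\star\Ex F_\ga(\Xg)\big)\,dt+d\Mg,
\end{equation}
where
\[
F_\ga(x)=\ga^{-3}\big(\tanh(\beta\ga x)-\ga x\big),\qquad
\Mg(t)=\sum_z\int_0^t\zeta(r,z)\Kg(\cdot-z)\,dm_z(r).
\]

\subsection{Main result}
Let $X$ be the solution of \eqref{e:SPDE} with initial datum $X^0$, whose definition is recalled in Section~\ref{s:limit}.

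\begin{theorem}\label{t:main}
There is $\nu_0>0$ such that the following holds for $0<\nu\le\nu_0$ and $A\in\R$. If $\beta$ is given by \eqref{e:beta} and $\Xg^0\to X^0$ in $\Ca$ as $\ga\to0$, then $\Xg$ converges in law to $X$ in $\Dd(\R_+,\Ca)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{MW}, with the same model, constants and topology. There it is also assumed that the initial data are bounded in $\Cc^{-\nu+\kappa}$ for some $\kappa>0$. We do not need this.
\end{remark}

We take for $\nu_0$ any number in $(0,\frac1{40}]$ that is small enough for Theorem~\ref{t:limit}, and we assume the hypotheses of Theorem~\ref{t:main} from now on.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limiting SPDE}\label{s:limit}
%%%%%%%%%%%%%%%%%%%%%%%%

We use the Hermite polynomials $H_0=1$, $H_1(x,a)=x$, $H_2(x,a)=x^2-a$ and $H_3(x,a)=x^3-3ax$. With primes denoting derivatives in $x$,
\begin{equation}\label{e:hermite}
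\partial_aH_n=-\tfrac12H_n'',\qquad H_3(x+w,a)=\sum_{n=0}^3\binom3nw^{3-n}H_n(x,a).
\end{equation}
Let $W$ be a cylindrical Wiener process on $L^2(\T^2)$ with natural filtration $(\Ff_t)$. Put $P_t=e^{t\Delta}$ and
\[
Z(t)=\sqrt2\int_0^tP_{t-r}\,dW(r),\qquad U(t)=P_tX^0+Z(t).
\]
Let $Z^L$ be the projection of $Z$ on the frequencies $|\om|<L$. Set $U^L(t)=P_tX^0+Z^L(t)$ and $\cc^L=\sum_{0<|\om|<L}(4\pi^2|\om|^2)^{-1}$. The next statement is due to Da Prato and Debussche \cite{dPD}, with global existence for every initial datum proved in \cite[Sections 5 and 6]{MWglobal}.

\begin{theorem}\label{t:limit}
Let $\nu>0$ be small enough and $X^0\in\Ca$.
\begin{enumerate}
\item Almost surely, $Z\in C(\R_+,\Cc^{-\alpha})$ for all $\alpha>0$. For $0\le n\le3$ there is a process $U\wk n$, continuous from $(0,\infty)$ to $\Ca$, such that for every $t>0$ we have $H_n(U^L(t),\cc^L)\to U\wk n(t)$ in $L^2(\Omega;\Ca)$ as $L\to\infty$.
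\item Almost surely, there is a unique $v\in C(\R_+,\Cc^{3/2})$ such that
\begin{equation}\label{e:v}
v(t)=\int_0^tP_{t-s}\Psi(s,v(s))\,ds,
\end{equation}
where $\Psi(s,w)=-\frac13\sum_{n=0}^3\binom3nw^{3-n}\,U\wk n(s)+A(U(s)+w)$.
\end{enumerate}
\end{theorem}

By definition, $X=U+v$. The products in $\Psi$ extend the product of smooth functions continuously, so they agree with the product $\Aa\times\Hh\to\Hh$ of Lemma~\ref{l:product}.

The variance of $Z^L(\tau,x)$ is $\cc^L(\tau)=\frac12\sum_{|\om|<L}\int_0^\tau e^{-2r\pi^2|\om|^2}dr$. Hence, for $\tau>0$,
\begin{equation}\label{e:a}
a(\tau):=\lim_{L\to\infty}\big(\cc^L-\cc^L(\tau)\big)=-\frac\tau2+\sum_{\om\ne0}\frac{e^{-2\tau\pi^2|\om|^2}}{4\pi^2|\om|^2}.
\end{equation}

\begin{remark}
In \cite[Section 3]{MW} the Wick powers are formed with $\cc^L(t)$ in place of $\cc^L$, and $A$ is replaced by $A+a(t)$. The square and the cube used there are thus $U\wk2+a$ and $U\wk3+3aU$. The two changes cancel in $\Psi$, so the process $X$ is the same.
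\end{remark}

The following description of $U\wk n$ involves only smooth functions.

\begin{lemma}\label{l:cond}
For $0\le s<t$, let $R_t\wk n(s)=H_n(P_{t-s}U(s),a(t-s))$. Then $R_t\wk n(s)\to U\wk n(t)$ in $L^2(\Omega;\Hh)$ as $s\uparrow t$.
\end{lemma}

\begin{proof}
At each point, $U^L(t)-P_{t-s}U^L(s)$ is a centred Gaussian variable of variance $\cc^L(t-s)$, independent of $\Ff_s$. Therefore
\[
\E\big[H_n(U^L(t),\cc^L)\,\big|\,\Ff_s\big]=H_n\big(P_{t-s}U^L(s),\cc^L-\cc^L(t-s)\big).
\]
As $L\to\infty$, $P_{t-s}U^L(s)\to P_{t-s}U(s)$ uniformly, and we get $\E[U\wk n(t)\,|\,\Ff_s]=R_t\wk n(s)$. Since $W$ is continuous, the $\Ff_s$ with $s<t$ generate $\Ff_t$. The martingale convergence theorem gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for the discrete system}\label{s:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $P^\ga_\tau=e^{\tau\Dg}$ and $G_\tau=P^\ga_\tau\Kg$. The linearisation of \eqref{e:evol} is solved by
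\[
\Ug(t)=P_t^\ga\Xg^0+\Zg(t),\qquad
\Zg(t)=\int_0^tP^\ga_{t-r}\,d\Mg(r)=\sum_z\int_0^t\zeta(r,z)G_{t-r}(\cdot-z)\,dm_z(r).
\]
The remainder $\vg=\Xg-\Ug$ is continuous in time and satisfies
\begin{equation}\label{e:vg}
\vg(t)=\int_0^tG_{t-s}\star\Ex F_\ga(\Xg(s))\,ds.
\end{equation}
For fixed $\ga$, the field $\Xg$ takes finitely many values. So $\vg$ and $\Ug$ are bounded on $[0,T]$ by deterministic constants, and all integrands below are bounded. Our uniform estimates are expressed through the single random variable
\[
\Gam=1+\sup_{t\le T}\|\Ug(t)\|_{\Ca}.
\]

\begin{proposition}\label{p:lin}
For every $p\ge1$, we have $\E\sup_{t\le T}\|\Zg(t)\|^p_{\Cc^{-\nu/2}}\le C$ and $\E\,\Gam^p\le C$.
\end{proposition}

\begin{proof}
The second bound follows from the first, because $P_t^\ga$ commutes with $\delta_k$ and contracts $L^\infty$ (Lemma~\ref{l:semigroup}). We may assume that $p$ is an even integer larger than $8/\nu$.

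Let $x\in\T^2$, and let $f_r\in\Tg$ be real and deterministic with
\begin{equation}\label{e:adm}
|\hat f_r|\le C|\hK|,\qquad\int_0^T\|f_r\|_{L^2}^2\,dr\le C.
\end{equation}
Put $g_z(r)=\zeta(r,z)f_r(x-z)$. By \eqref{e:pars}, $\ga^{-2}\sum_z|g_z(r)|^2\le C\|f_r\|_{L^2}^2$. By Cauchy--Schwarz and \eqref{e:G} at $\tau=0$, $|g_z(r)|\le C\ga^3N\|\Kg\|_{L^2}\le C$. Lemma~\ref{l:BDG} then gives
\[
\E\sup_{t\le T}\Big|\sum_z\int_0^t\zeta(r,z)f_r(x-z)\,dm_z(r)\Big|^p\le C.
\]
Fix $k\ge-1$, a time $t\le T$ and an interval $I=[t_0,t_1]\subset[0,T]$ of length at most $4^{-k}$. We apply this bound with $f_r$ equal to
\[
\mathbf 1_{r\le t}\,\delta_kG_{t-r},\qquad \mathbf 1_{r\le t}\,4^{-k}\Dg\delta_kG_{t-r},\qquad \mathbf 1_{r\in I}\,\delta_k\Kg.
\]
Each choice satisfies \eqref{e:adm} uniformly in $k$, $t$ and $I$. For the first, \eqref{e:G} bounds the integral by $C\sum_\om\chi_k(\om)\jb\om^{-2}\le C$. For the second, use in addition $\lag(\om)\le C|\om|^2$. For the third, $\|\delta_k\Kg\|_{L^2}^2\le C4^k$. Consequently, each term on the right of
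\[
\sup_{t\in I}|\delta_k\Zg(t,x)|\le|\delta_k\Zg(t_0,x)|+\int_I|\Dg\delta_k\Zg(t,x)|\,dt+\sup_{t\in I}|\delta_k\Mg(t,x)-\delta_k\Mg(t_0,x)|
\]
has $p$-th moment at most $C$.

The function $(\delta_k\Zg(t))^{p/2}$ has at most $C4^k$ non-zero Fourier coefficients, so Cauchy--Schwarz gives $\|\delta_k\Zg(t)\|_{L^\infty}^p\le C4^k\|\delta_k\Zg(t)\|_{L^p}^p$. Covering $[0,T]$ by $C4^k$ intervals, we obtain $\E\sup_{t\le T}\|\delta_k\Zg(t)\|_{L^\infty}^p\le C16^k$. Multiply by $2^{-kp\nu/2}$ and sum over $k$.
\end{proof}

Next comes the maximum principle.

\begin{lemma}\label{l:max}
With suprema taken over $[0,T]\times\Le$, we have
\[
\sup|\Xg|\le2\sup|\Ug|+\sqrt{3|\cc_\ga+A|}.
\]
In particular,
\begin{equation}\label{e:apriori}
\sup|\Xg|\le C\ga^{-4\nu}\Gam,\qquad\sup|q-2|\le C\ga^{1-4\nu}\Gam.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_*=\sqrt{3|\cc_\ga+A|}$ and $\phi(x)=\ga^{-1}\tanh(\beta\ga x)$. The function $\phi$ is odd and increasing, and $\phi(x)\le x$ for $x\ge x_*$. Indeed, this is clear if $y=\ga x\ge1$, and otherwise $\beta y\le y+y^3/3\le\operatorname{artanh}y$.

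By \eqref{e:evol}, $\ga^2\partial_t\vg=-\vg+\Kg\star\Ex[\phi(\Ug+\vg)-\Ug]$. Hence, for $x\in\Le$,
\[
\vg(t,x)=\int_0^t\ga^{-2}e^{-(t-s)/\ga^2}\sum_z\eps^2\Kg(x-z)\big[\phi(\Ug+\vg)-\Ug\big](s,z)\,ds.
\]
Let $\mu$ be the maximum of $\vg$ on $[0,T]\times\Le$, and suppose that $\mu>\sup|\Ug|+x_*$. Then the square bracket is at most $\phi(\Ug+\mu)-\Ug\le\mu$. The weights $\eps^2\Kg(x-z)$ form a probability, so $\mu\le(1-e^{-T/\ga^2})\mu$, a contradiction. The same argument applies to $-\vg$. Thus $\sup|\vg|\le\sup|\Ug|+x_*$, which proves the first claim. The bounds \eqref{e:apriori} follow from \eqref{e:smooth} and \eqref{e:abound} at $\tau=0$, and from \eqref{e:q}.
\end{proof}

We turn to the Wick powers. The discrete counterpart of \eqref{e:a} is
\begin{equation}\label{e:ag}
a_\ga(\tau):=\cc_\ga-2\int_0^\tau\|G_r\|_{L^2}^2\,dr=-\frac\tau2+\sum_{\om\in\LN\setminus\{0\}}\frac{|\hK(\om)|^2e^{-2\tau\lag(\om)}}{4\lag(\om)}.
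\end{equation}
For $0\le s\le t$ and $0\le n\le3$, we set
\[
R_{\ga,t}\wk n(s)=\Ex H_n\big(P^\ga_{t-s}\Ug(s),a_\ga(t-s)\big),\qquad
\Ug\wk n(t)=R_{\ga,t}\wk n(t)=\Ex H_n(\Ug(t),\cc_\ga).
\]
The next result is a version of Lemma~\ref{l:cond} that is uniform in $\ga$.

\begin{proposition}\label{p:wick}
For $1\le n\le3$, $p\ge2$ and $0\le s\le t\le T$,
\[
\Big(\E\big\|\Ug\wk n(t)-R_{\ga,t}\wk n(s)\big\|_\Hh^p\Big)^{1/p}\le C(t-s)^{1/40}+C\ga^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $t$, and regard all fields as functions on $\Le$. For $r\le t$, write
\[
R(r)=P^\ga_{t-r}\Ug(r),\qquad j_z(r)=\zeta(r,z)G_{t-r}(\cdot-z),\qquad\rho=t-r+\ga^2.
\]
Then $dR=\sum_zj_z\,dm_z$, and Lemma~\ref{l:semigroup} gives
\begin{equation}\label{e:three}
|R(r^-)|\le C\Gam\rho^{-2\nu},\qquad|a_\ga(t-r)|\le C\rho^{-4\nu},\qquad|j_z(r)|\le C\ga^3G_{t-r}(\cdot-z)\le C\ga.
\end{equation}
A flip at $(r,z)$ changes $H_n(R(r),a_\ga(t-r))$ by
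\[
J_z(r)=H_n\big(R(r^-)+j_z(r),a_\ga(t-r)\big)-H_n\big(R(r^-),a_\ga(t-r)\big).
\]
Between flips, $R$ has derivative $-\ga^{-2}\sum_zc_\ga(r,z)j_z(r)$, and $r\mapsto a_\ga(t-r)$ has derivative $2\|G_{t-r}\|_{L^2}^2$. The chain rule and \eqref{e:hermite} give
\begin{equation}\label{e:ito}
\Ug\wk n(t)-R_{\ga,t}\wk n(s)=\sum_z\int_s^t\Ex J_z(r)\,dm_z(r)+\int_s^t\Ex D(r)\,dr,
\end{equation}
where, with the derivatives of $H_n$ evaluated at $(R(r^-),a_\ga(t-r))$,
\begin{align*}
D(r)&=\ga^{-2}\sum_zc_\ga(r,z)\big(J_z(r)-H_n'\,j_z(r)\big)-H_n''\,\|G_{t-r}\|_{L^2}^2\\
&=\sum_z\eps^2G_{t-r}(\cdot-z)^2\Big(\tfrac12\big(q(r,z)-2\big)H_n''+\tfrac16\,q(r,z)H_n'''\,j_z(r)\Big).
\end{align*}
The second line uses \eqref{e:pars}, \eqref{e:q} and Taylor's formula, which is exact because $n\le3$.

\emph{The drift.} By \eqref{e:three}, $|H_n''|\le C\ga^{-4\nu}\Gam$ and $|H_n'''j_z|\le C\ga$. Together with \eqref{e:apriori} and \eqref{e:G}, this yields $|D(r)|\le C\ga^{1-8\nu}\Gam^2\rho^{-1}$. Since $\int_0^t\rho^{-1}dr\le C\log\ga^{-1}$, the last term in \eqref{e:ito} has $\Hh$ norm at most $C\ga^{1/2}\Gam^2$.

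\emph{The martingale.} By \eqref{e:three} and the mean value theorem,
\[
|J_z(r)|\le C\ga^3\Gam^2\rho^{-4\nu}\,G_{t-r}(\cdot-z).
\]
Hence, by \eqref{e:nash} and because $\nu\le\frac1{40}$,
\[
\|\Ex J_z(r)\|_\Hh^2\le C\ga^6\Gam^4\rho^{-8\nu-3/4}\le C\ga^6\Gam^4\rho^{-19/20}.
\]
There are at most $C\ga^{-4}$ sites and $\rho\ge\ga^2$, so
\[
\ga^{-2}\int_s^t\sum_z\|\Ex J_z(r)\|_\Hh^2\,dr\le C\Gam^4(t-s)^{1/20},\qquad\sup_{r,z}\|\Ex J_z(r)\|_\Hh\le C\ga^2\Gam^2.
\]
Lemma~\ref{l:BDG} and the moment bounds of Proposition~\ref{p:lin} finish the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the linearised system}\label{s:conv}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $\ga$ tends to $0$ along an arbitrary fixed sequence. We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Consider square integrable $\R^d$-valued martingales started at $0$, whose jumps are bounded by constants tending to $0$. Suppose that their predictable covariation matrices are continuous in time and converge in probability to $2t\,\mathrm{Id}$ for each $t$. Then they converge in law in $\Dd(\R_+,\R^d)$ to $\sqrt2$ times a standard Brownian motion.

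\begin{lemma}\label{l:coupling}
The spin systems and $W$ can be realised on one probability space so that, almost surely, $\hat M_\ga(\cdot,\om)\to\sqrt2\,\hat W(\cdot,\om)$ locally uniformly on $\R_+$ for every $\om\in\Z^2$.
\end{lemma}

\begin{proof}
Let $(\varphi_i)_{i\in\N}$ be the real trigonometric orthonormal basis of $L^2(\T^2)$, where $\varphi_i$ has frequencies $\pm\om_i$. The martingale
\[
\Mg^i(t):=\int_{\T^2}\Mg(t)\varphi_i=\hK(\om_i)\sum_z\int_0^t\zeta(r,z)\varphi_i(z)\,dm_z(r)
\]
has jumps bounded by $C\ga^3$, and
\[
\langle\Mg^i,\Mg^j\rangle_t=\hK(\om_i)\hK(\om_j)\int_0^t\sum_z\eps^2q(r,z)\varphi_i(z)\varphi_j(z)\,dr.
\]
This tends to $2t\mathbf 1_{i=j}$ in probability, by \eqref{e:pars}, \eqref{e:apriori}, Proposition~\ref{p:lin} and Lemma~\ref{l:symbol}. So $(\Mg^i)_{i\in\N}$ converges in law in $\Dd(\R_+,\R)^\N$ to the coordinates of $\sqrt2\,W$. Skorokhod's representation theorem makes the convergence almost sure, and it is locally uniform because the limits are continuous. Finally, enlarge the space and sample each spin trajectory from its conditional law given $\Mg$.
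\end{proof}

We work on this space from now on. The earlier estimates remain valid, since each concerns the law of a single spin system or of $W$.

\begin{proposition}\label{p:convU}
We have $\sup_{t\le T}\|\Ug(t)-U(t)\|_{\Ca}\to0$ in probability.
\end{proposition}

\begin{proof}
For $\om\in\LN$, integration by parts gives
\[
\hat U_\ga(t,\om)=e^{-t\lag(\om)}\hat X_\ga^0(\om)+\hat M_\ga(t,\om)-\lag(\om)\int_0^te^{-(t-r)\lag(\om)}\hat M_\ga(r,\om)\,dr.
\]
The same formula holds for $U$, with $\pi^2|\om|^2$, $X^0$ and $\sqrt2\,W$. By Lemmas~\ref{l:coupling} and~\ref{l:symbol}, each Fourier coefficient converges almost surely, uniformly on $[0,T]$. Hence so does each block $\delta_k\Ug$. For $k>k_0$,
\[
2^{-k\nu}\|\delta_k\Ug(t)\|_{L^\infty}\le\|\Xg^0-X^0\|_{\Ca}+\sup_{l>k_0}2^{-l\nu}\|\delta_lX^0\|_{L^\infty}+2^{-k_0\nu/2}\|\Zg(t)\|_{\Cc^{-\nu/2}},
\]
and similarly for $U$. The first term tends to $0$ with $\ga$. The second tends to $0$ as $k_0\to\infty$, because $X^0$ is a limit of smooth functions in $\Ca$. By Proposition~\ref{p:lin}, the supremum of the third over $t\le T$ tends to $0$ in probability as $k_0\to\infty$, uniformly in $\ga$.
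\end{proof}

\begin{proposition}\label{p:convW}
For $1\le n\le3$, we have $\E\int_0^T\|\Ug\wk n(t)-U\wk n(t)\|_\Hh^5\,dt\to0$.
\end{proposition}

\begin{proof}
Fix $0\le s<t\le T$. The Fourier coefficients of $P^\ga_{t-s}\Ug(s)$ converge almost surely to those of $P_{t-s}U(s)$. By Lemma~\ref{l:symbol}, they are bounded by $C\Gam\jb\om^\nu e^{-c_0(t-s)|\om|}$. Since $\E\,\Gam\le C$, it follows that $P^\ga_{t-s}\Ug(s)\to P_{t-s}U(s)$ in $\Aa$, in probability. Moreover $a_\ga(t-s)\to a(t-s)$ by Lemma~\ref{l:semigroup}. Lemma~\ref{l:product} then shows that $R_{\ga,t}\wk n(s)\to R_t\wk n(s)$ in $\Hh$, in probability. Letting $s\uparrow t$ and using Proposition~\ref{p:wick} and Lemma~\ref{l:cond}, we conclude that
\[
\Ug\wk n(t)\to U\wk n(t)\quad\text{in $\Hh$, in probability, for every }t\in(0,T].
\]
By \eqref{e:smooth} and \eqref{e:abound}, $\|R_{\ga,t}\wk n(0)\|_\Hh\le Ct^{-6\nu}$. Proposition~\ref{p:wick} with $s=0$ therefore gives $\E\|\Ug\wk n(t)\|_\Hh^6\le Ct^{-9/10}$. So $\Ug\wk n$ converges in measure on $\Omega\times[0,T]$ and is bounded in $L^6(\Omega\times[0,T];\Hh)$. Hence it converges in $L^5$.
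\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The non-linear equation}\label{s:nonlin}
%%%%%%%%%%%%%%%%%%%%%%%%

We first put \eqref{e:vg} in the form \eqref{e:v}. Let $\Pi_\ga$ be the Fourier projection onto $\Tg$, and define the lattice product of $f\in\Aa$ and $g\in\Hh$ by
\begin{equation}\label{e:odot}
f\odot_\ga g=\Ex(f\,\Pi_\ga g).
\end{equation}
For $w\in\Aa$, set
\[
\Psi_\ga(s,w)=-\frac13\sum_{n=0}^3\binom3nw^{3-n}\odot_\ga\Ug\wk n(s)+A(\Ug(s)+w).
\]

\begin{lemma}\label{l:error}
For $t\le T$,
\[
\vg(t)=\int_0^tG_{t-s}\star\big(\Psi_\ga(s,\vg(s))+E_\ga(s)\big)\,ds,\qquad\text{with}\quad\sup_{s\le T}\|E_\ga(s)\|_\Hh\le C\ga^{1/2}\Gam^5.
\]
\end{lemma}

\begin{proof}
By \eqref{e:hermite}, $\Psi_\ga(s,\vg(s))=\Ex[(\cc_\ga+A)\Xg-\frac13\Xg^3](s)$. We have $|\tanh y-y+y^3/3|\le C|y|^5$ for all $y\in\R$, so \eqref{e:beta} gives
\[
\big|F_\ga(x)-(\cc_\ga+A)x+\tfrac13x^3\big|\le|\beta^3-1|\,|x|^3+C\ga^2|x|^5\le C\ga(1+|x|)^5.
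\]
At $x=\Xg(s,z)$, this is at most $C\ga^{1-20\nu}\Gam^5$ by \eqref{e:apriori}. The claim follows from \eqref{e:vg}.
\end{proof}

The last step is deterministic.

\begin{lemma}\label{l:stab}
Fix a realisation for which $v\in C([0,T],\Aa)$ solves \eqref{e:v}. Suppose that, along a subsequence, $E_\ga\to0$ and $\Ug\wk n\to U\wk n$ for $1\le n\le3$, all in $L^5([0,T];\Hh)$. Then $\sup_{t\le T}\|\vg(t)-v(t)\|_\Aa\to0$ along this subsequence.
\end{lemma}

\begin{proof}
Here constants may depend on the realisation. The function $\tau^{-3/4}$ belongs to $L^{5/4}(0,T)$. By Lemma~\ref{l:schauder} and H\"older's inequality,
\begin{equation}\label{e:duhamel}
\Big\|\int_0^tG_{t-s}\star f(s)\,ds\Big\|_\Aa^5\le C\int_0^t\|f(s)\|_\Hh^5\,ds\qquad(t\le T).
\end{equation}
We decompose
\begin{align*}
\vg(t)-v(t)={}&\int_0^tG_{t-s}\star\big(\Psi_\ga(s,\vg(s))-\Psi_\ga(s,v(s))\big)\,ds\\
&+\int_0^tG_{t-s}\star\big(\Psi_\ga(s,v(s))-\Psi(s,v(s))+E_\ga(s)\big)\,ds\\
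&+\int_0^t\big(G_{t-s}\star\Psi(s,v(s))-P_{t-s}\Psi(s,v(s))\big)\,ds.
\end{align*}
By Lemma~\ref{l:product}, at each time,
\[
\|v^{3-n}\odot_\ga\Ug\wk n-v^{3-n}U\wk n\|_\Hh\le C\|\Ug\wk n-U\wk n\|_\Hh+\|v^{3-n}\odot_\ga U\wk n-v^{3-n}U\wk n\|_\Hh,
\]
and the last term tends to $0$ and is at most $C\|U\wk n\|_\Hh$. By dominated convergence, $\Psi_\ga(\cdot,v)\to\Psi(\cdot,v)$ in $L^5([0,T];\Hh)$. By \eqref{e:duhamel}, the second integral thus tends to $0$ in $\Aa$, uniformly in $t$. So does the third, by H\"older's inequality and the second part of Lemma~\ref{l:schauder}. Let $\eta_\ga\to0$ be a bound on the sum of their norms.

The function $d(t)=\|\vg(t)-v(t)\|_\Aa$ is continuous and vanishes at $0$. Let $t_*$ be the first time at which it reaches $1$, with $t_*=T$ if this does not happen on $[0,T]$. For $s\le t_*$, Lemma~\ref{l:product} gives
\[
\|\Psi_\ga(s,\vg(s))-\Psi_\ga(s,v(s))\|_\Hh\le CB_\ga(s)\,d(s),\qquad B_\ga=1+\|\Ug\wk1\|_\Hh+\|\Ug\wk2\|_\Hh.
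\]
By \eqref{e:duhamel}, for $t\le t_*$,
\[
d(t)^5\le C\eta_\ga^5+C\int_0^tB_\ga(s)^5\,d(s)^5\,ds.
\]
Since $\int_0^TB_\ga^5\le C$, Gronwall's lemma yields $d\le C\eta_\ga$ on $[0,t_*]$. For small $\ga$ this is less than $1$, so $t_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take any sequence $\ga\to0$ and the coupling of Lemma~\ref{l:coupling}. By Propositions~\ref{p:lin} and~\ref{p:convW} and Lemma~\ref{l:error}, every subsequence has a further subsequence along which the hypotheses of Lemma~\ref{l:stab} hold almost surely. Hence $\sup_{t\le T}\|\vg(t)-v(t)\|_\Aa\to0$ in probability. Proposition~\ref{p:convU} and the embedding $\Aa\subset\Ca$ now give
\[
\sup_{t\le T}\|\Xg(t)-X(t)\|_{\Ca}\to0\quad\text{in probability}.
\]
As $T$ is arbitrary, $\Xg\to X$ in probability in $\Dd(\R_+,\Ca)$, and therefore in law.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on the kernels}\label{s:kernels}
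%%%%%%%%%%%%%%%%%%%%%%%%

The first lemma and its proof follow \cite[Lemmas 8.1 and 8.2]{MW}. We need no bounds on derivatives of $\hK$.

\begin{lemma}\label{l:symbol}
For fixed $\om$, we have $\lag(\om)\to\pi^2|\om|^2$ and $\hK(\om)\to1$ as $\ga\to0$. There is $c_0>0$ such that for all small $\ga$ and all $\om\in\LN$,
\[
|\hK(\om)|\le1\wedge\frac C{|\ga\om|^2},\qquad c_0|\om|\le2c_0\big(|\om|^2\wedge\ga^{-2}\big)\le\lag(\om)\le C|\om|^2.
\]
\end{lemma}

\begin{proof}
Let $Y_\ga$ be a random vector equal to $\ga k$ with probability $\kappa_\ga(k)$. It is symmetric and bounded by $3$. It converges in law to $\KK(x)\,dx$, so its covariance tends to $2\,\mathrm{Id}$. We have
\[
\hK(\om)=\sum_k\kappa_\ga(k)e^{-i\pi\eps\om\cdot k}=\E\cos(\theta\cdot Y_\ga),\qquad\theta=\frac{\pi\eps}\ga\,\om=\pi\ga\om\big(1+O(\ga^2)\big).
\]
This gives $|\hK|\le1$. Taylor's formula gives the two limits and the upper bound on $\lag$.

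The second difference of $\kappa_\ga$ in the $j$-th coordinate is $O(\ga^2)$ at the origin and at its two neighbours in that direction. Elsewhere it is $O(\ga^4)$, and it is supported on $O(\ga^{-2})$ sites. Its $\ell^1$ norm is thus $O(\ga^2)$, and taking Fourier transforms gives $\sin^2(\pi\eps\om_j/2)|\hK(\om)|\le C\ga^2$. As $|\eps\om_j|\le1$, the squared sine is at least $\eps^2\om_j^2$. This proves the decay of $\hK$.

Next we claim that $1-\hK(\om)\ge C^{-1}(|\theta|^2\wedge1)$. For $|\theta|\le1$, use $1-\cos u\ge2u^2/\pi^2$ for $|u|\le3$. For $|\theta|\ge L$, with $L$ a large constant, use the decay just proved. For $1\le|\theta|\le L$, note that $\E\cos(\theta\cdot Y_\ga)$ converges uniformly to $\int\KK(x)\cos(\theta\cdot x)\,dx$, whose maximum on this set is less than $1$. This proves the claim. Finally, $|\om|\le|\om|^2$ and $|\om|\le2\ga^{-2}$ on $\LN$.
\end{proof}

\begin{lemma}\label{l:semigroup}
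Let $0\le\tau\le T$ and $\rho=\tau+\ga^2$. The operator $P^\ga_\tau$ is a contraction of $\Tg$ for the norm of $L^\infty(\T^2)$. On $\Le$ we have $0\le G_\tau\le C\ga^{-2}$, and $\sum_z\eps^2G_\tau(z)=1$. Moreover,
\begin{gather}
|\hat G_\tau(\om)|\le\frac C{1+\rho|\om|^2},\qquad\|G_\tau\|_{L^2}^2\le\frac C\rho,\label{e:G}\\
\|\Ex g\|_\Hh^2\le C\rho^{-3/4}\qquad\text{if $|g|\le G_\tau(\cdot-z)$ on $\Le$ for some $z\in\Le$},\label{e:nash}\\
\|P^\ga_\tau f\|_{L^\infty}\le C\rho^{-2\nu}\|f\|_{\Ca}\qquad\text{for }f\in\Tg,\label{e:smooth}\\
|a_\ga(\tau)|\le C(1+|\log\rho|).\label{e:abound}
\end{gather}
Finally, $a_\ga(\tau)\to a(\tau)$ as $\ga\to0$ for every $\tau>0$.
\end{lemma}

\begin{proof}
By \eqref{e:pars}, convolution with $\Kg$ is an average of translations by elements of $\Le$. The same is then true of $P_\tau^\ga$, which is a Poisson mixture of its powers. The first statements follow, since $0\le\Kg\le C\ga^{-2}$ on $\Le$.

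On $\LN$ we have $\hat G_\tau=\hK e^{-\tau\lag}$. Lemma~\ref{l:symbol} gives $(1+\ga^2|\om|^2)|\hK|\le C$ and $|\om|^2|\hK|\le C\lag$. As $\tau\lag e^{-\tau\lag}\le1$, the first bound in \eqref{e:G} follows. Summing its square gives the second.

For $g$ as in \eqref{e:nash}, the identities \eqref{e:pars} show that the Fourier coefficients of $\Ex g$ are bounded by $1$ and that $\|\Ex g\|_{L^2}\le\|G_\tau\|_{L^2}$. Splitting the frequencies at $\rho^{-1/2}$,
\[
\|\Ex g\|_\Hh^2\le\sum_{|\om|\le\rho^{-1/2}}\jb\om^{-1/2}+\rho^{1/4}\|G_\tau\|_{L^2}^2\le C\rho^{-3/4}.
\]

Since $\ga^2\lag\le2$, we have $e^{-\tau\lag(\om)}\le e^2e^{-c_0\rho|\om|}\le C(\rho|\om|)^{-4}$. For $k\ge0$, the function $\delta_kf$ has at most $C4^k$ non-zero Fourier coefficients, each bounded by $4\|\delta_kf\|_{L^\infty}$. Therefore $\|P_\tau^\ga\delta_kf\|_{L^\infty}\le C4^k(\rho2^k)^{-4}\|\delta_kf\|_{L^\infty}$. Combining this with the contraction property,
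\[
\|P^\ga_\tau f\|_{L^\infty}\le C\|f\|_{\Ca}\Big(1+\sum_{k\ge0}2^{k\nu}\big(1\wedge(\rho^22^k)^{-2}\big)\Big)\le C\rho^{-2\nu}\|f\|_{\Ca}.
\]

For $\tau>0$, the series in \eqref{e:ag} converges to the one in \eqref{e:a}, by Lemma~\ref{l:symbol} and dominated convergence. In particular $a_\ga(1)$ is bounded. Since $|a_\ga'(\tau)|=2\|G_\tau\|_{L^2}^2\le C/\rho$, we obtain \eqref{e:abound}.
\end{proof}

\begin{lemma}\label{l:schauder}
For $0<\tau\le T$, the operators $f\mapsto G_\tau\star f$ and $P_\tau$ map $\Hh$ to $\Aa$ with norm at most $C\tau^{-3/4}$. The norm of their difference, as a function of $\tau$, tends to $0$ in $L^{5/4}(0,T)$ as $\ga\to0$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, a Fourier multiplier with symbol $b$ maps $\Hh$ to $\Aa$ with squared norm at most $\sum_\om\jb\om|b(\om)|^2$. Both symbols are bounded by $C(1+\tau|\om|^2)^{-1}$, and
\[
\sum_\om\jb\om(1+\tau|\om|^2)^{-2}\le C\tau^{-3/2}.
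\]
Their difference tends to $0$ pointwise by Lemma~\ref{l:symbol}. Apply dominated convergence, first in $\om$ and then in $\tau$.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products}
%%%%%%%%%%%%%%%%%%%%%%%%

The lattice product \eqref{e:odot} obeys the same elementary bound as the ordinary product.

\begin{lemma}\label{l:product}
We have
\[
\|fg\|_\Aa\le\|f\|_\Aa\|g\|_\Aa,\qquad\|fg\|_\Hh\le\|f\|_\Aa\|g\|_\Hh,\qquad\|f\odot_\ga g\|_\Hh\le\|f\|_\Aa\|g\|_\Hh.
\]
If $f_\ga\to f$ in $\Aa$ and $g\in\Hh$, then $f_\ga\odot_\ga g\to fg$ in $\Hh$. In particular $\Ex f_\ga=f_\ga\odot_\ga1\to f$ in $\Hh$.
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to prove the bounds for $f=e_\eta$, which has norm $\jb\eta^{1/4}$ in $\Aa$. The first two then follow from $\jb{\om+\eta}\le\jb\om\jb\eta$ and $\jb\om\le\jb{\om+\eta}\jb\eta$. For $\om\in\LN$ we have $e_\eta\odot_\ga e_\om=e_{\om'}$, where $\om'\in\LN$ is congruent to $\om+\eta$ modulo $2N+1$. The map $\om\mapsto\om'$ is a permutation of $\LN$. Since $\om$ is the shortest vector in its congruence class, $\jb\om\le\jb{\om'-\eta}\le\jb{\om'}\jb\eta$. This gives the third bound.

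If $f$ and $g$ are trigonometric polynomials, then $f\odot_\ga g=fg$ for small $\ga$. The convergence follows by density and the uniform bounds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{A martingale inequality}
%%%%%%%%%%%%%%%%%%%%%%%%

The following inequality and its method of proof are classical. See \cite{MR} for an account of such estimates and their history.

\begin{lemma}\label{l:BDG}
Let $(g_z)_{z\in\Le}$ be bounded predictable processes with values in a finite-dimensional real Hilbert space, and let $I(t)=\sum_z\int_0^tg_z(r)\,dm_z(r)$. Put
\[
V=\ga^{-2}\int_0^T\sum_z|g_z(r)|^2\,dr,\qquad g^*=\sup_{r\le T,\,z}|g_z(r)|.
\]
For $p\ge2$ there is a constant $C$, depending only on $p$, such that
\[
\E\sup_{t\le T}|I(t)|^p\le C\,\E\big[V^{p/2}+(g^*)^p\big].
\]
\end{lemma}

\begin{proof}
The variable $I^*=\sup_{t\le T}|I(t)|$ has all moments, because the number of flips is dominated by a Poisson variable. By Taylor's formula,
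\[
\Theta(x,y):=|x+y|^p-|x|^p-p|x|^{p-2}(x,y)\le C(|x|+|y|)^{p-2}|y|^2.
\]
By the chain rule, $|I(t)|^p-\ga^{-2}\int_0^t\sum_zc_\ga(r,z)\,\Theta(I(r),g_z(r))\,dr$ is a martingale. We use in turn Doob's inequality, the bound $0\le c_\ga\le1$ and Young's inequality to get
\[
\E(I^*)^p\le C\,\E|I(T)|^p\le C\,\E\big[(I^*+g^*)^{p-2}V\big]\le\tfrac12\E(I^*)^p+C\,\E\big[V^{p/2}+(g^*)^p\big].\qedhere
\]
\end{proof}

\end{document}
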